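\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\La{\mathfrak{L}}
\newcommand\ad{\mathbb{A}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\oo{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Aut{\mathrm{Aut}}

\title{A recursion for quaternion quotient graphs over any global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
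\maketitle

\begin{abstract}
Arenas-Carmona found a recurrence that yields the quotient of the Bruhat-Tits tree at every place, provided that the function field is rational and the quaternion algebra splits. We give a recursion that needs neither hypothesis. For a fixed algebra, it computes the quotient graph at a place of degree $d$ in $O(d^{2+\epsilon})$ bit operations in the division case, and in $O(d^3)$ bit operations, which is the size of the output, in the split case. The method also computes the Satake parameters of any fixed cusp form on $\GL_n$ over a function field in almost quadratic time.
\end{abstract}

\section{Introduction}\label{intro}

Quotients of the Bruhat-Tits tree have been a basic tool in the study of arithmetic groups over function fields since Serre's book \cite{Serre}. Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\FF=\FF_q$, of characteristic $p$. Let $K$ be its function field, and let $\alge$ be a quaternion $K$-algebra. Let $P$ be a place of degree $d$ splitting $\alge$, with tree $\cT_P$ and class $\bar P\in\Pic(X)$. A maximal order $D$ over $X\setminus\{P\}$ gives two graphs: the \emph{S-graph} $D^*\backslash\cT_P$, and the \emph{C-graph}, which is the quotient by the normalizer of $D$. The vertices of the C-graphs are the conjugacy classes of maximal $X$-orders. Following \cite{AC}, let $N_P(\Da,\Da')$ be the number of neighbors of $\Da$ in $\cT_P$ that are conjugate to $\Da'$, and let $M_P(\Da,\Da')$ be the number of orbits of the stabilizer of $\Da$ on them, i.e., the number of edges from $\Da$ to $\Da'$. Arenas-Carmona proved that the matrices $N_P$ commute, and deduced the following result \cite{AC}:
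\begin{quote}
\textbf{Theorem A:} If $X=\mathbb{P}^1$ and $\alge=\mathbb{M}_2(K)$, then $N_P=N_d$ depends only on $d$, and $N_d=N_1^d-\sum_{i=1}^{[d/2]}\binom di q^iN_{d-2i}$, with $N_0=I$.
\end{quote}
For the same algebra, K\"ohl, M\"uhlherr and Struyve determined the S-graphs in every degree \cite{KMS}, and Alvarenga and Mo\c{c}o studied higher rank \cite{AM}. For the matrix algebra over an elliptic curve, the graphs at places of degree one are due to Takahashi and Lorscheid \cite{Tak,Lor}. Alvarenga gave an algorithm for elliptic curves based on Hall algebras \cite{Alv}, and further examples are found in \cite{AG}. Division algebras were studied by Papikian \cite{Pap}, and by B\"ockle and Butenuth \cite{BB}, whose algorithm treats the infinite place of $\FF(t)$. For general $K$ and $\alge$, we know of no published method that improves on inspecting the $q^d+1$ neighbors of a vertex.

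In this article we remove both hypotheses of Theorem \textbf{A}. Fix a divisor $A$ of degree one. In \S\ref{iso} we describe a ring $R$ of $p$-adic functions on an affine open set $U\subseteq X$, with a derivation $\partial$ and a lift $\sigma$ of Frobenius. For a matrix $\Phi$ over $R$ and a place $P\in U$, we write
$$\Phi[P]=\Phi(\hat x_0)\Phi(\hat x_1)\cdots\Phi(\hat x_{d-1}),$$
where $\hat x_j$ is the Teichm\"uller lift of $x^{q^j}$, and $x\in U(\FF_{q^d})$ lies over $P$.

\begin{thm}\label{th1}
For any $K$ and $\alge$ there exist an open set $U$, rational matrices $E_B$ indexed by $B\in\Pic(X)$, finitely supported matrices $\Pi_1,\dots,\Pi_k$, and $\Phi_1,\dots,\Phi_k\in\GL_2(R)$, such that for every $P\in U$ and every $B$
\begin{equation}\label{main}
N_P=E_{\bar P}+\sum_{i=1}^k\mathrm{tr}\big(\Phi_i[P]\big)\,\Pi_i,\qquad E_{B+A}=E_BE_A-qE_{B-A}.
\end{equation}
Each $\Phi_i$ is, up to a scalar, the second coordinate of the limit of a recursion
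\begin{equation}\label{rec}
(\Omega,\Phi)\longmapsto(\Omega,\Phi)-Y\big(\partial\Phi+\Omega\Phi-q\Phi\,\sigma(\Omega)\big).
\end{equation}
The initial value and the linear operator $Y$ are given by finitely many algebraic numbers, and they can be found by a terminating algorithm.
\end{thm}

Theorem \textbf{A} is recovered from the case $k=0$ (\S\ref{exa}). In general the graph is not a function of $d$, but it can still be computed quickly. We assume that a place is given by the coordinates of a point over $\FF_{q^d}$. A graph is given by its table of edge multiplicities, written in base $p$, omitting the far part of the cusps, where it consists of half-lines.

\begin{thm}\label{th2}
Fix $K$, $\alge$ and $\epsilon>0$. There is a deterministic algorithm that, given a place $P$ of degree $d$ splitting $\alge$, computes $N_P$, $M_P$ and all S-graphs at $P$. It uses $O(d^{2+\epsilon})$ bit operations if $\alge$ is a division algebra, and $O(d^3)$ if $\alge=\mathbb{M}_2(K)$. The latter bound is optimal, since each of these tables then has $\gg d^3$ digits.
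\end{thm}

The main step holds in every rank and with any ramification:

\begin{thm}\label{th3}
Fix $\epsilon>0$ and a cuspidal automorphic representation $\pi$ of $\GL_n$ over $K$ whose central character has finite order. The polynomial whose roots are the Satake parameters of $\pi$ at an unramified place of degree $d$ can be computed exactly, and deterministically, in $O(d^{2+\epsilon})$ bit operations.
\end{thm}

The existence of the matrices $\Phi_i$ follows from Abe's $p$-adic Langlands correspondence \cite{Abe}, and the splitting into two terms in (\ref{main}) is the classical one into Eisenstein and cuspidal parts. What is new here is the recursion (\ref{rec}), which recovers $\Phi_i$ from finite data, and the resulting bounds. For forms attached to explicit families of curves, bounds like that of Theorem \ref{th3} come from $p$-adic point counting \cite{Har,Lau,Hub}. We use no such family, but we borrow Dwork's operator $\psi$, Harley's lifting procedure, and the arithmetic of \cite{KU,Hub}. The idea of viewing these local systems as isolated fixed points of Frobenius goes back to Kontsevich and Deligne \cite{Kon,Del}; see \cite{Lef} for a recent $p$-adic version.

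We do not estimate the implied constants, or the cost of finding the initial data, in terms of $K$ and $\alge$. Also, $M_P(\Da,\Da)$ counts oriented edges, and we do not decide how many of them are reversed by the normalizer. The S-graphs are bipartite, so they are determined completely.

\section{Ideals and neighbors}\label{ideals}

Let $\ad$ be the adele ring of $K$. Fix a maximal $X$-order $\Da_0$ and an idele $\alpha$ with divisor $A$. By an ideal we mean a lattice $I=a\Da_0$ with $a\in\alge_\ad^*$. Its left order is $\Da_I=a\Da_0a^{-1}$, its automorphism group is $\Aut(I)=\Da_I(X)^*$, and its norm is the divisor of the reduced norm of $a$. Put
$$V=\alge^*\backslash\alge_\ad^*/\Da_{0,\ad}^*\,\alpha^{\ZZ}.$$
This set is finite if $\alge$ is a division algebra. Otherwise we identify ideals with vector bundles of rank two, and $V$ is the set of such bundles up to twists by multiples of $A$.

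The $P$-neighbors of $I$ are the $q^d+1$ ideals $I'\subseteq I$ whose norm exceeds that of $I$ by $P$. Let $T_P(v,v')$ be the number of $P$-neighbors of $v$ in the class $v'$. We let $T_P$ act on functions by $(T_Pf)(v)=\sum_{v'}T_P(v,v')f(v')$. Let $Z_B$ be translation by an idele whose divisor is in the class $B$, so that $Z_A=1$. These operators commute. Two-sided ideals act on $V$ through a finite group $W$ commuting with all of them, and $V/W$ is the set of conjugacy classes of maximal orders. On $W$-invariant functions, $T_P$ acts as $N_P$ and $Z_B$ as the identity.

Let $V_c\subseteq V$ be the set of classes of ideals whose norm lies in $c\in\Pic(X)$. Let $I$ be one such ideal, and let $D=\Da_I(X\setminus\{P\})$. Each vertex of $\cT_P$ is represented by a unique ideal that equals $I$ outside $P$ and whose norm exceeds that of $I$ by $0$ or $P$. The elements of $D^*$ have constant reduced norm, so two of these ideals are in the same $D^*$-orbit precisely when they are isomorphic. By strong approximation, every class with norm in $c$ or $c+\bar P$ occurs. Hence the S-graph is bipartite, with vertex set $V_c\sqcup V_{c+\bar P}$. The edges joining $v\in V_c$ to $v'$ are the orbits of $\Aut(v)$ on the $P$-neighbors of $v$ in the class $v'$.

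\begin{prop}\label{dec}
There exist cuspidal representations $\pi_1,\dots,\pi_k$ of $\GL_2(\ad)$ with central characters of finite order, finitely supported matrices $\Pi_i$ with algebraic entries, and rational matrices $E_B$, all these matrices commuting with $W$, such that
$$T_P=E_{\bar P}+\sum_{i=1}^ka_i(P)\Pi_i,\qquad E_BE_C=E_{B+C}+q^{\deg C}Z_CE_{B-C}.$$
Here $a_i(P)$ is $q^{d/2}$ times the sum of the Satake parameters of $\pi_i$ at $P$.
\end{prop}

\begin{proof}
Give each $v\in V$ the weight $1/|\Aut(v)|$, and consider the space of finitely supported functions with the corresponding inner product. Then $W$ and $Z_B$ are unitary, and $T_P^*=Z_{\bar P}^{-1}T_P$.

If $\alge=\mathbb{M}_2(K)$, let $f^0$ be the constant term of $f$:
$$f^0(B_1,B_2)=\int_{K\backslash\ad}f\left(\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}b_1&0\\0&b_2\end{pmatrix}\right)dt,\qquad \mathrm{div}(b_j)\in B_j.$$
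On functions on $\Pic(X)^2$, let $x_B$ be $q^{\deg B}$ times translation by $(B,0)$, and let $y_B$ be translation by $(0,B)$. If $\alge$ is a division algebra, let $f^0(c)$, for $c\in\Pic(X)/\langle2A\rangle$, be the weighted sum of $f$ over the classes of norm $c$. Let $y_B$ be translation by $B$, and let $x_B=q^{\deg B}y_B$. In both cases
$$(T_Pf)^0=e_{\bar P}f^0,\qquad (Z_Bf)^0=q^{-\deg B}x_By_Bf^0,\qquad\text{where }e_B=x_B+y_B.$$
In the first case this follows from the upper triangular representatives of the neighbors, and in the second from the formula for $T_P^*$.

The kernel $\cS$ of $f\mapsto f^0$ is defined over $\QQ$ and is finite dimensional \cite{Harder}. It is an orthogonal sum of common eigenspaces, each belonging to a cuspidal representation $\pi_i$; for a division algebra we use \cite[\S14]{JL}. The central characters are unramified and trivial on $\alpha$, so they have finite order. Let $\Pi_i$ be the orthogonal projections onto these eigenspaces, and let $\Pi=\sum_i\Pi_i$.

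Expanding the product gives $e_Be_C=e_{B+C}+x_Cy_Ce_{B-C}$. Every divisor class of large degree contains a place. Given $B$, choose $C$ so that the classes $C$, $B+C$, $B+2C$ contain places $P_0$, $P_1$, $P_2$ splitting $\alge$, and put
\begin{equation}\label{EB}
E_B=q^{-\deg C}Z_C^{-1}(T_{P_1}T_{P_0}-T_{P_2})(1-\Pi).
\end{equation}
Then $E_B$ vanishes on $\cS$, preserves $\cS^\perp$, and satisfies $(E_Bf)^0=e_Bf^0$. Since $f\mapsto f^0$ is injective on $\cS^\perp$, we obtain $E_{\bar P}=T_P(1-\Pi)$ and the product formula.
\end{proof}

\section{Isocrystals}\label{iso}

Fix an isomorphism $\mathbb{C}\cong\overline{\QQ}_p$, with $|p|=1/p$ on $\overline{\QQ}_p$. We use the following two results.
\begin{itemize}
\item[\textbf{(L)}] The cuspidal representations of $\GL_n(\ad)$ that are unramified on an open set $U$ and have central character of finite order correspond to the irreducible overconvergent $F$-isocrystals of rank $n$ on $U$, with coefficients in $\overline{\QQ}_p$, whose determinant has finite order. The Satake parameters at $P\in U$ are the Frobenius eigenvalues at $P$ \cite[Th.4.2.2]{Abe}. These are algebraic numbers, integral away from $p$, all of whose complex conjugates have absolute value $1$, and their polynomials have coefficients in a number field independent of $P$ \cite[Th.VII.6]{Laf}.
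\item[\textbf{(W)}] For an overconvergent $F$-isocrystal on a smooth curve that is pure of weight $0$, the rigid cohomology group $H^1$ is finite dimensional and has weights at least $1$ \cite[Th.5.3.2]{Ked}.
\end{itemize}
In this section and the next, $\pi$ is as in Theorem \ref{th3}, and $\cE$ is the corresponding isocrystal. It is defined over a finite extension $L$ of $\QQ_q$, which we enlarge when convenient.

For affine $U$, the isocrystal $\cE$ is given by a projective module over the dagger algebra $R$ of $U$ with coefficients in $L$. We shrink $U$ so that this module is free. This is possible because it becomes free on inverting one function of Gauss norm $1$, which is a unit once the zeros of its reduction are removed. Write $K=\FF(t,y)$, with $f(t,y)=0$ for a polynomial $f$ that is monic and separable in $y$. Shrinking again, we assume that $U$ is the part of this plane curve where $t\Delta(t)\neq0$, for a monic multiple $\Delta$ of the discriminant of $f$. Then $u=t\Delta(t)^p$ defines a finite \'etale map $U\to\mathbb{G}_m$.

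For $s\geq0$, let $\Lambda_s$ be the Banach algebra of series $\sum_{j\in\ZZ}c_ju^j$ over $L$ with $|c_j|p^{s|j|}\to0$, normed by $\|\cdot\|_s=\max_j|c_j|p^{s|j|}$. Put $\Lambda=\bigcup_{s>0}\Lambda_s$. Lift $f$ and $\Delta$ to monic polynomials with algebraic coefficients in $\ZZ_q$. Then
$$R=\Lambda[t,y]/\big(t\Delta(t)^p-u,\ f(t,y)\big).$$
This is a free $\Lambda$-module with a basis of monomials $t^iy^j$, which we use as coordinates. We define $R_s$ in the same way from $\Lambda_s$, and give it the maximum norm. Consider the $L$-linear operators on $\Lambda$ given by
$$\partial_0=u\frac d{du},\qquad\sigma_0\Big(\sum c_ju^j\Big)=\sum c_ju^{qj},\qquad\Psi\Big(\sum c_ju^j\Big)=\sum c_{qj}u^j,$$
and let $\theta_D$ delete the terms with $|j|>D$. They act on $\Lambda^l$ by coordinates. By Hensel's lemma, $\partial_0$ extends to a derivation $\partial$ of $R$, and $\sigma_0$ to a lift $\sigma$ of the $q$-power Frobenius. In coordinates, $\partial=\partial_0+\Theta$ and $\sigma=\Sigma\sigma_0$, for matrices $\Theta$ and $\Sigma$ over $\Lambda$. The matrix $\Sigma$ is invertible, since the $q$-th powers of a basis of an \'etale algebra are again a basis.

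The Teichm\"uller lift of $x\in U(\FF_{q^d})$ is the map $\hat x:R\to L\otimes_{\QQ_q}\QQ_{q^d}$ that lifts $x$ and sends $u$ to a root of unity. It satisfies $\hat x\circ\sigma=\tau\circ\hat x$, where $\tau$ is the Frobenius automorphism of $\QQ_{q^d}/\QQ_q$.

In a basis, $\cE$ has a connection $\partial+\Omega^*$ and a Frobenius map $\Phi^*\sigma$, with $\Phi^*\in\GL_n(R)$. Its Frobenius polynomial at $P$ is the characteristic polynomial of $\Phi^*[P]$. The pair $z^*=(\Omega^*,\Phi^*)$ is a zero of
$$\cF(\Omega,\Phi)=\partial\Phi+\Omega\Phi-q\Phi\,\sigma(\Omega).$$

Let $\cM=\mathbb{M}_n(R)$ and $\cM_s=\mathbb{M}_n(R_s)$. On $\cM$ we have the operators
$$\nabla h=\partial h+[\Omega^*,h],\qquad\varphi h=\Phi^*\sigma(h)(\Phi^*)^{-1},\qquad\text{with }\nabla\varphi=q\varphi\nabla.$$
In coordinates, $\varphi=\Sigma'\sigma_0$ for an invertible matrix $\Sigma'$ over $\Lambda$. Put $\psi_j=\Psi u^{-j}(\Sigma')^{-1}$ for $0\leq j<q$, and $\psi=\psi_0$. Every $h$ is uniquely of the form $\sum_ju^j\varphi(h_j)$, namely with $h_j=\psi_jh$. Therefore
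\begin{equation}\label{psi}
\psi\varphi=1,\qquad\psi_j\nabla=(j+q\nabla)\psi_j.
\end{equation}
Choose $s_0>0$ such that all the series above lie in $\Lambda_{qs_0}$. For $0\leq s\leq s_0$, the operator $\nabla$ is bounded on $\cM_s$ and on $\cM_{qs}$, and so are
$$\varphi:\cM_{qs}\to\cM_s,\qquad\psi_j:\cM_s\to\cM_{qs}.$$
If an operator $T$ has entries $T_{ij}$ in the basis of monomials, where $i$ and $j$ record the powers of $u$, then
\begin{equation}\label{conv}
\log_p\|T\|_s=\sup_{i,j}\big(\log_p|T_{ij}|+s(|i|-|j|)\big).
\end{equation}
This is a convex function of $s$.

\begin{lem}\label{J}
After decreasing $s_0$, the following holds for $0<s\leq s_0$. For $0<j<q$, the series $(j+q\nabla)^{-1}=j^{-1}\sum_i(-q\nabla/j)^i$ converges in operator norm on $\cM_{qs}$. The operator $J=\sum_{j=1}^{q-1}u^j\varphi(j+q\nabla)^{-1}\psi_j$ on $\cM_s$ satisfies $\nabla J=J\nabla=1-\varphi\psi$.
\end{lem}

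\begin{proof}
Choose $l$ with $\|q^l\nabla\|_0\leq1$. The map $(h_j)\mapsto\sum_{0\leq j<q^l}u^j\varphi^l(h_j)$ is a topological isomorphism $\cM_0^{q^l}\to\cM_0$. It transforms $\bigoplus_j(j+q^l\nabla)$, which has norm at most $1$, into $\nabla$. Hence the powers of $\nabla$ are bounded on $\cM_0$, and $\|(p\nabla)^i\|_0<1$ for some $i$. By convexity, the same inequality holds for all small $s$. As $|q/j|\leq|p|$, the series converges. The identities follow from (\ref{psi}).
\end{proof}

Fix a rational number $r$ with $0<r<s_0$, and put $\cZ_s=\cM_{qs}\times\cM_s$. Then $\cF:\cZ_s\to\cM_s$ is a continuous polynomial map of degree two. Using $\cF(z^*)=0$, we find that its differential $\cF'$ at $z^*$ is
$$\cF'(b,a\Phi^*)=\delta_1(b,a)\Phi^*,\qquad\text{where }\delta_1(b,a)=\nabla a+b-q\varphi b.$$
For $h\in\cM$ and $c\in L$, put $\delta_0(h,c)=(\nabla h,\ \varphi h-h+c)$. Note that $\delta_1\delta_0=0$.

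\begin{prop}\label{exact}
The following sequence of Banach spaces is exact:
$$\cM_{qr}\times L\stackrel{\delta_0}\longrightarrow\cZ_r\stackrel{\delta_1}\longrightarrow\cM_r\longrightarrow0.$$
\end{prop}

\begin{proof}
Since $\psi\cM_s\subseteq\cM_{qs}$ for $s\leq r$, we have, for $h\in\cM$ and $\lambda\in L$,
\begin{equation}\label{boot}
h-\lambda\psi h\in\cM_{qr}\ \Longrightarrow\ h\in\cM_{qr}.
\end{equation}
The quotient $\cM/\nabla\cM$ is $H^1(U,\mathrm{End}\,\cE)$. Frobenius acts on it as $q\varphi$, since it multiplies $du/u$ by $q$. By \textbf{(L)} and \textbf{(W)}, the operator $1-q\varphi$ is bijective on this quotient.

Let $w\in\cM_r$. It follows that $w=\delta_1(b,a)$ for some $a,b\in\cM$. Subtracting $\delta_0(h,0)$ from $(b,a)$, with $h=\sum_{i=1}^l\psi^ia$, replaces $\psi a$ by $\psi^{l+1}a$. Taking $l$ large, we can assume that $\psi a\in\cM_{qr}$. Now $\psi w=q\nabla\psi a+\psi b-qb$, so (\ref{boot}) gives $b\in\cM_{qr}$. Then $\nabla a=w-b+q\varphi b\in\cM_r$, and $a=\varphi\psi a+J\nabla a\in\cM_r$. Hence $\delta_1$ is onto.

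Suppose now that $(b,a)\in\cZ_r$ and $\delta_1(b,a)=0$. The class of $b$ in $\cM/\nabla\cM$ is fixed by $q\varphi$, so $b=\nabla h$ for some $h\in\cM$. Then $a-\varphi h+h\in\ker\nabla$. This kernel is finite dimensional, and it is the direct sum of $L$ and its trace zero part. An element of $\ker\nabla$ fixed by $\varphi$ is an endomorphism of $\cE$, hence a scalar. So $\varphi-1$ is bijective on the trace zero part, and we can adjust $h$ so that $a=\varphi h-h+c$ with $c\in L$. Finally $h-\psi h=\psi a-c\in\cM_{qr}$, and $h\in\cM_{qr}$ by (\ref{boot}).
\end{proof}

\begin{prop}\label{rigid}
If $(\Omega,\Phi)\in\cZ_r$ is a zero of $\cF$ close enough to $z^*$, then there is $c\in L^*$ such that $\Phi[P]$ is conjugate to $c^d\Phi^*[P]$ for all $P\in U$.
\end{prop}

\begin{proof}
The group $\cM_{qr}^*\times L^*$ acts on $\cZ_r$, preserving the zeros of $\cF$, by
$$(\Omega,\Phi)\cdot(\gamma,c)=\big(\gamma^{-1}\Omega\gamma+\gamma^{-1}\partial\gamma,\ c\gamma^{-1}\Phi\sigma(\gamma)\big).$$
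This replaces $\Phi[P]$ by a conjugate of $c^d\Phi[P]$, so it suffices to show that nearby zeros lie in the orbit of $z^*$. Identify $(b,a)$ with the tangent vector $(b,a\Phi^*)$. Then $\delta_0$ is the differential of the orbit map of $z^*$ at the identity.

Let $z$ be a zero with $\eta=\|z-z^*\|$ small. Then $\cF'(z-z^*)=O(\eta^2)$. By Proposition \ref{exact} and the open mapping theorem, $z-z^*=\delta_0(h,c)+O(\eta^2)$ with $(h,c)=O(\eta)$. Hence $z\cdot(1-h,1-c)$ is a zero at distance $O(\eta^2)$ from $z^*$. Repeating this step gives a convergent product of group elements that takes $z$ to $z^*$.
\end{proof}

\section{The recursion}\label{recursion}

We say that a linear operator $Y$ is \emph{of finite type} if, in coordinates,
\begin{equation}\label{type}
Y=\Big(\Psi C,\ \sum_{j=1}^{q-1}C_j\,\sigma_0\,D_j\,\Psi\,C_j'\Big)+Y_0.
\end{equation}
Here $C$, $C_j$, $C_j'$ are matrices of Laurent polynomials, $D_j$ is a polynomial in $\partial_0$ with such matrices as coefficients, $Y_0$ has finitely many non-zero entries in the monomial bases, and all the numbers involved are algebraic. Such an operator is bounded from $\cM_s$ to $\cZ_s$ for every $s$.

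\begin{lem}\label{Y}
There exist an operator $Y$ of finite type and a rational number $r'\in(r,s_0)$ such that $\|1-\cF'Y\|_s<1/p$ for $s=r$ and $s=r'$.
\end{lem}

\begin{proof}
Put $Y_1w=(-q^{-1}\psi w,\ Jw)$. By Lemma \ref{J}, $\delta_1Y_1=1-q^{-1}\psi$. By Proposition \ref{exact}, $\delta_1$ has a linear section $\lambda$ on the finite dimensional space $\theta_D\cM$. For $Y_2=Y_1+q^{-1}\lambda\theta_D\psi$ we obtain
$$1-\delta_1Y_2=q^{-1}(1-\theta_D)\psi.$$
Since $\psi$ is bounded from $\cM_r$ to $\cM_{qr}$, the norm of this operator on $\cM_r$ tends to $0$ as $D\to\infty$. Define $Y_3w=(b,a\Phi^*)$, where $(b,a)=Y_2\big(w(\Phi^*)^{-1}\big)$. For large $D$ we have $\|1-\cF'Y_3\|_r<1/p$.

Now truncate the geometric series in $J$. Then replace every series in $u$ that occurs in $Y_3$ by a close Laurent polynomial with algebraic coefficients. The result is an operator $Y$ of the form (\ref{type}), as close to $Y_3$ as we please in the norm of operators $\cM_r\to\cZ_r$. So we can keep $\|1-\cF'Y\|_r<1/p$. The function $\log\|1-\cF'Y\|_s$ is finite and convex on $[0,s_0]$, hence continuous at $r$. This gives $r'$.
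\end{proof}

Let $z_0$ be a pair of matrices whose coordinates are Laurent polynomials with algebraic coefficients. Write
$$G(w)=w-\cF(z_0+Yw)=G_0+G_1w+G_2(w,w).$$
The bilinear map $G_2$ does not depend on $z_0$. As $z_0\to z^*$ in $\cZ_{r'}$, we have $G_0\to0$ and $G_1\to1-\cF'Y$, in both norms. Hence, for any small $\rho>0$, and any $z_0$ close enough to $z^*$,
\begin{equation}\label{ineq}
\|G_0\|_s<\rho,\qquad\|G_1\|_s<1/p,\qquad\rho\|G_2\|_s<1/p\qquad(s=r,r').
\end{equation}
These inequalities imply that $G$ is a contraction of ratio $1/p$ on the ball of radius $\rho$, in $\cM_r$ and in $\cM_{r'}$. Let $w_\infty\in\cM_{r'}$ be its fixed point. The points $z_i=z_0+YG^i(0)$ satisfy $z_{i+1}=z_i-Y\cF(z_i)$, which is the recursion (\ref{rec}). They converge to a zero $(\Omega_\infty,\Phi_\infty)=z_0+Yw_\infty$ of $\cF$. We take $\rho$ and $z_0-z^*$ so small that Proposition \ref{rigid} applies. Then there is a constant $c$ such that
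\begin{equation}\label{twist}
\Phi_\infty[P]\text{ is conjugate to }c^d\,\Phi^*[P]\text{ for all }P\in U.
\end{equation}

In what follows, $\tilde O$ hides powers of logarithms.

\begin{prop}\label{fast}
Modulo $p^m$, the coordinates of $\Phi_\infty$ are Laurent polynomials of degree $O(m)$. They can be computed in $\tilde O(m^2)$ bit operations.
\end{prop}

\begin{proof}
Let $D=\lceil m/(r'-r)\rceil$, so that $\|(1-\theta_D)w_\infty\|_r\leq\rho p^{-m}$. The map $\theta_DG$ is also a contraction of ratio $1/p$. Its fixed point $w'$ satisfies
$$\|w'-w_\infty\|_r\leq\max\big(p^{-1}\|w'-w_\infty\|_r,\ \rho p^{-m}\big),$$
so $\|w'-w_\infty\|_r\leq\rho p^{-m}$. Replacing $m$ by $m+O(1)$, it suffices to compute $w'$ to this accuracy.

We first describe the arithmetic. Enlarge $L$ so that it contains $p^r$. For $s\in\{r,qr\}$, a Laurent polynomial $\sum c_ju^j$ of degree $O(m)$ and of norm at most $1$ in $\Lambda_s$ is stored to $l$ digits, i.e., to within $p^{-l}$, as the list of the integers $c_jp^{-s|j|}\in\oo_L$ modulo $p^l$. Other norms are handled by scaling. The operators $\partial_0$, $\sigma_0$, $\Psi$, $\theta_D$ and the inclusion $\Lambda_{qr}\subseteq\Lambda_r$ act term by term. To multiply, substitute $p^{-s}u$ for $u$, multiply the resulting integral polynomials modulo $p^l$, and read off the terms with $j\geq0$. The substitution of $p^su$ for $u$ gives the other terms. For $l=O(m)$, each of these operations costs $\tilde O(ml)$.

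The matrices $\Theta$ and $\Sigma$ are computed once, by Newton's method applied to the two equations defining $R$. All the series involved are fixed elements of $\Lambda$, so they have $O(m)$ terms modulo $p^{O(m)}$, and the cost is $\tilde O(m^2)$. The finitely many algebraic constants are also expanded by Newton's method. It follows that $G$, and its differential at a given point, can be evaluated to $l$ digits at a cost of $\tilde O(ml)$.

Suppose that we know $w\in\theta_D\cM$ such that $\xi=w'-w$ has norm at most $\rho p^{-l}$. Let $T=\theta_D\,dG_w$ and $\zeta=\theta_DG(w)-w$. Then $\|T\|_r\leq1/p$, and $\xi=\zeta+T\xi$ up to an error of norm at most $\rho p^{-2l}$. So we double the accuracy by solving $\xi=\zeta+T\xi$ to $l$ digits. We do this as in \cite{Har}. For $l=1$, take $\xi=\zeta$. For $l$ a larger power of $2$, find a solution $\xi_1$ to $l/2$ digits. Then solve the same equation to $l/2$ digits with $\zeta$ replaced by $\zeta+T\xi_1-\xi_1$, which is smaller by a factor $p^{-l/2}$, and add the two results. The cost satisfies $C(l)\leq2C(l/2)+\tilde O(ml)$, so $C(l)=\tilde O(ml)$. Summing over $l=1,2,4,\dots$ proves the bound.
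\end{proof}

\paragraph{Proof of Theorem \ref{th3}:}
The finitely many places outside $U$ are stored in a table. Let $P\in U$ and $m=O(d)$. In $\ZZ_{q^d}/p^m$, each of the following costs $O(d^{2+\epsilon})$ \cite[\S2]{Hub}: a ring operation, a Teichm\"uller lift, a Hensel lift for an equation of bounded degree, the application of any power of $\tau$, and the evaluation of a polynomial of degree $O(d)$ over $\ZZ/p^m$. Expanding along a $\ZZ_p$-basis of $\oo_L$, Proposition \ref{fast} therefore gives $\Phi_\infty(\hat x)$ to $m$ digits in this time. The products $\Phi^{(a)}=\prod_{j=0}^{a-1}\tau^j\Phi_\infty(\hat x)$ satisfy $\Phi^{(a+b)}=\Phi^{(a)}\tau^a(\Phi^{(b)})$. So $O(\log d)$ further operations give $\Phi^{(d)}=\Phi_\infty[P]$. As $\Phi_\infty$ has a fixed denominator, only $O(d)$ digits are lost.

For a fixed place $Q\in U$, (\ref{twist}) gives $c^{n\deg Q}=\det\Phi_\infty[Q]/\det\Phi^*[Q]$, where the denominator is a fixed root of unity. Hence Newton's method computes $c$ from a fixed approximation. We thus obtain the required polynomial to any prescribed number $O(d)$ of $p$-adic digits.

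Its coefficients lie in a fixed number field $F$. Varying the isomorphism $\mathbb{C}\cong\overline{\QQ}_p$, we can approximate their images under every embedding $F\to\overline{\QQ}_p$. These images have absolute value $p^{O(d)}$. By \textbf{(L)}, it follows that the coefficients become algebraic integers, with complex conjugates of size $p^{O(d)}$, after multiplication by a known power $p^{O(d)}$. Their traces against an integral basis of $F$ are then rational integers with $O(d)$ digits, which the approximations determine exactly.
\qed

\section{The initial data}\label{data}

The finite data in \S\ref{recursion} were chosen using $\cE$. Next we show that they can be found from the matrices $T_P$ at finitely many places. Recall that the cusp forms on $\GL_2$ of a given level, on which a given idele of positive degree acts by a given root of unity, can be computed by linear algebra. Indeed, they are supported on an explicit finite set \cite{Harder}, and they form the largest space of functions on that set that is stable under the Hecke operator at an unramified place. In particular, the matrices $\Pi_i$ and $E_B$ are computable, and so is the Satake polynomial of $\pi_i$ at any given place splitting $\alge$.

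\begin{prop}\label{search}
For $\pi=\pi_i$, there is a terminating algorithm that finds $U$, $L$, $r$, $r'$, $\rho$, $z_0$, $Y$ and an approximation isolating $c$, such that (\ref{ineq}) and (\ref{twist}) hold.
\end{prop}

\begin{proof}
There are countably many candidates $(U,L,r,r',\rho,z_0,Y)$, and we examine them in parallel. It suffices to give a test that accepts only correct candidates, and accepts, in finite time, those constructed in \S\ref{recursion} with $r'$ and $\rho$ small enough.

Hensel's lemma gives a computable $s_1>0$ such that $\Theta$ and $\Sigma$ can be approximated arbitrarily well over $\Lambda_{s_1}$. We require $qr'\leq s_1$. We can then approximate $\|G_0\|_s$ and bound $\|G_2\|_s$. By (\ref{type}), and up to a computable error as small as we please, $G_1$ is the sum of a matrix with finitely many non-zero entries and a band matrix with periodic diagonals. The first collects the terms that contain $Y_0$ or pass through the compact inclusion $\Lambda_{qs}\subseteq\Lambda_s$. In the other terms, apart from the identity, $\Psi$ is followed by $\sigma_0$, and $\partial_0$ multiplies $u^j$ by $j$, which is periodic modulo any power of $p$. For such a sum, (\ref{conv}) is a maximum over an explicit finite set. So (\ref{ineq}) can be certified. An approximate inverse certifies that $\Phi_\infty$ is invertible. The candidate then defines an overconvergent $F$-isocrystal $\cE'$ of rank two, whose Frobenius polynomials we can approximate.

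Next we bound the ramification of $\cE'$. Its direct image on $\mathbb{G}_m$ has a connection matrix whose norm $\|\cdot\|_r$ is at most a computable $C\geq1$. The generic radius of convergence is therefore at least $|u|/(pC)$ at $|u|=p^{\pm r}$, and it is $1$ at $|u|=1$. Its logarithm is concave in $\log|u|$ \cite[Ch.11]{KedBook}, so the $p$-adic slopes at $0$ and $\infty$ are at most $(1+\log_pC)/r$. The Euler characteristic of $\cE'$ is minus the sum of these slopes \cite{CM}. The Euler characteristic of each constituent is non-positive and is determined by its $L$-function on $U$. Up to constant twists, the constituents are automorphic by \textbf{(L)}. Applying the Grothendieck-Ogg-Shafarevich formula to the associated $\ell$-adic sheaves, we get a computable divisor $\mathfrak{m}$, supported outside $U$, that bounds their conductors and that of $\pi$.

Fix $Q\in U$. There are finitely many constants $c$ for which the twist $\cE''$ of $\cE'$ by $c^{-1}$ has the same determinant as $\cE$ at $Q$. We test each of them as follows.

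First, find two places in the same ray class modulo $\mathfrak{m}$, and in particular of the same degree, at which $\pi$ has different eigenvalues. They exist by Chebotarev's theorem, as the $\ell$-adic representation of $\pi$ is irreducible. Check that $\cE''$ has different traces at these places. If so, $\cE''$ is not an extension of two objects of rank one. Hence it corresponds to a cuspidal representation $\pi'$ of conductor at most $\mathfrak{m}$, with prescribed central character at $Q$.

There are finitely many such $\pi'$. By a theorem of Deligne \cite[Th.5.1]{EK}, each is determined by its Satake polynomials at the places of degree below an explicit bound, which depends only on $q$, $g$, $U$ and $\mathfrak{m}$. List these finite collections of polynomials, and choose a $p$-adic precision that separates the distinct ones. Accept if $\cE''$ agrees with $\pi$ at these places to that precision. This happens precisely when $\pi'=\pi$.
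\end{proof}

\paragraph{Proof of Theorem \ref{th1}:}
Restrict the identities of Proposition \ref{dec} to $W$-invariant functions, and take $C=A$. Apply \S\ref{recursion} to each $\pi_i$, with a common open set $U$ that omits the places ramified in $\alge$, and put $\Phi_i=q^{1/2}c^{-1}\Phi_\infty$. By (\ref{twist}) we have $\mathrm{tr}\,\Phi_i[P]=a_i(P)$. The last statement is Proposition \ref{search}, applied to all the $\pi_i$ simultaneously.
\qed

\section{Multiplicity of edges}\label{multi}

It remains to pass from neighbors to orbits. We begin with the neighbors that have a non-trivial stabilizer.

\begin{lem}\label{fix}
Let $I$ be an ideal, and let $\gamma\in\alge^*\setminus K^*$ normalize $\Da_I$. For almost all $P$, the element $\gamma$ fixes at most two neighbors of $\Da_I$ in $\cT_P$. The classes in $V$ of the corresponding $P$-neighbors of $I$ depend only on $d$ and on the Frobenius class of $P$ in a fixed finite Galois extension of $K$.
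\end{lem}

\begin{proof}
For almost all $P$, the element $\gamma$ is a unit of the completion of $\Da_I$ at $P$, and it is not a scalar modulo $P$. The fixed neighbors correspond to its eigenlines over the residue field $\FF(P)$.

Suppose that $K[\gamma]$ is a field. For almost all $P$, the ring $\oo_P[\gamma]$ is the maximal order of $K_P[\gamma]$, so the local lattice of rank two attached to $I$ is free of rank one over it. The fixed neighbors are then the ideals $e_{\mathfrak P}I$. Here $\mathfrak{P}$ is a place of $K[\gamma]$ over $P$ with residue field $\FF(P)$, and $e_{\mathfrak P}$ is an idele with divisor $\mathfrak{P}$. The class of $eI$ in $V$ depends only on the image of $e$ in the quotient of the idele group of $K[\gamma]$ by $K[\gamma]^*$, by $\alpha$, and by the open subgroup stabilizing $I$. This quotient is finite, so it is the Galois group of an abelian extension of $K[\gamma]$. If $K[\gamma]/K$ is separable, take the Galois closure of this extension over $K$. If not, the extension is the compositum of $K[\gamma]$ with an abelian extension of $K$, and we take the latter.

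If $K[\gamma]$ is not a field, then $\alge$ splits, and the eigenlines of $\gamma$ in $K^2$ define one or two line subbundles $\La\subseteq I$. For almost all $P$, the fixed neighbors are the inverse images in $I$ of the sheaves $(I/\La)(-P)$. For large $d$ they split as $\La\oplus(I/\La)(-P)$. This depends only on $\bar P$, which is determined by $d$ and by the Frobenius in the class field of $\Pic(X)/\langle A\rangle$.
\end{proof}

Suppose now that $\alge=\mathbb{M}_2(K)$. The \emph{height} $h(I)$ of a bundle is the maximum of $2\deg\La-\deg I$ over its line subbundles $\La$. It is bounded below, the number of classes in $V$ of any given height is bounded, and passing to a $P$-neighbor changes it by at most $d$. If $h(I)>2g$, then $I=\La_1\oplus\La_2$ with $\deg\La_1-\deg\La_2=h(I)$ \cite[\S II.2.2]{Serre}.

For such a bundle, $I\otimes\La\cong I$ forces $\La$ to be trivial, so the stabilizer of $\Da_I$ in $\mathrm{PGL}_2(K)$ is $\Aut(I)/\FF^*$. Let $B$ be the class of $\La_1\La_2^{-1}$, and let $\kappa=l(B)-l(B-\bar P)$. As in \cite[\S6]{AC}, this group acts on the set $\FF(P)\cup\{\infty\}$ of neighbors by the maps $t\mapsto at+b$, where $a\in\FF^*$ and $b$ runs over an $\FF$-subspace of dimension $\kappa$. Hence:
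\begin{enumerate}
\item the neighbor $I^+=\La_1\oplus\La_2(-P)$ is fixed;
\item the orbit of $I^-=\La_1(-P)\oplus\La_2$ has $q^\kappa$ elements;
\item every other orbit has $(q-1)q^\kappa$ elements.
\end{enumerate}
If $h(I)>d+2g$, then $\kappa=d$ and only the first two orbits occur. These vertices form the half-lines omitted from our tables. The remaining $O(d)$ rows of $T_P$ are supported on heights at most $2d+2g$.

\paragraph{Proof of Theorem \ref{th2}:}
Finitely many places can be stored in a table, so we assume that $d$ is large. Fix a place $Q$ splitting $\alge$, and let $e=\deg Q$. Call $v\in V$ \emph{low} if $\alge$ is a division algebra or $h(v)\leq2g+2e$. There are finitely many low classes. We write $[v]T$ for the row of a matrix $T$ at $v$.

\subparagraph{Step 1 (Frobenius classes):}
Let $K'=K[Z]/(\mu(Z))$ be a finite Galois extension containing the class field of $\Pic(X)/\langle A\rangle$, and also the fields given by Lemma \ref{fix} for the finitely many elements in the stabilizers of the low classes. For almost all $P$, an automorphism $Z\mapsto\omega(Z)$ is a Frobenius element at $P$ precisely when $\mu(Z)$ and $Z^{q^d}-\omega(Z)$ have a common factor over $\FF(P)$. So the Frobenius class is found with $O(d)$ operations in $\FF(P)$, at a cost of $\tilde O(d^2)$. In particular, we obtain $\bar P=B_0+dA$, where $B_0$ is one of the finitely many classes of degree $0$.

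\subparagraph{Step 2 (Low rows of $T_P$):}
Theorem \ref{th3} gives $\sum_ia_i(P)\Pi_i$ in $O(d^{2+\epsilon})$ bit operations. For low $v$, we compute $[v]E_{\bar P}$ by applying $d-1$ times the relation
$$[v]E_{B+A}=\big([v]E_B\big)E_A-q\,[v]E_{B-A},$$
starting from $[v]E_{B_0}$ and $[v]E_{B_0+A}$. Every class $B$ of large degree contains a place $P'$, and then $E_B=T_{P'}(1-\Pi)$. So the rows that occur have a fixed common denominator, and their entries have $O(d)$ digits. If $V$ is finite, the cost is $O(d^2)$. Otherwise, (\ref{EB}) and the description of the cusps show that $E_A$ is a band matrix with respect to the height, which is given by a finite table. Each row has $O(d)$ entries, so each application costs $O(d^2)$, and the total is $O(d^3)$.

\subparagraph{Step 3 (Other rows of $T_P$):}
Here $\alge=\mathbb{M}_2(K)$. Every class that is not low has the form $v^+$, relative to the place $Q$, for some $v$ with $h(v)>2g+e$. The reciprocity law $T_QT_P=T_PT_Q$ gives
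$$[v^+]T_P=\big([v]T_P\big)T_Q-q^e\,[v^-]T_P.$$
We compute the rows in order of increasing height. Each costs $O(d^2)$, and $O(d)$ of them are needed. Adding the entries over the orbits of $W$ gives $N_P$.

\subparagraph{Step 4 (Orbits):}
By \S\ref{ideals}, we must count the orbits of a finite group on the neighbors of $v$ in a given class. For the S-graphs, the group is $\Aut(v)/\FF^*$ and the class is an element of $V$. For $M_P$, the group is the stabilizer of the left order and the class is an element of $V/W$. If $v$ is low, we apply Burnside's formula. The term of the identity is the entry of $T_P$ or $N_P$, and the other terms are given by Lemma \ref{fix} and Step 1. If $v$ is not low, we use the orbit sizes (1)--(3). The number $\kappa$ is given by the Riemann-Roch theorem, together with a finite table for the classes of degree at most $2g-2$. In base $p$, division by $(q-1)q^\kappa$ takes linear time. Thus each entry costs $O(d)$, and the upper bounds follow.

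\subparagraph{Step 5 (Size of the output):}
Let $I=\La_1\oplus\La_2$ and $I'=\La_1'\oplus\La_2'$ have heights $h,h'\in(2g,d/4)$, with $\det I'=(\det I)(-P)$. For any prescribed $\det I$, there are $\gg d^2$ possible pairs $(h,h')$. The line bundle $\La_2(\La_1')^{-1}$ has degree $(d-h-h')/2>d/4$, so we can fix a map $\beta:\La_1'\to\La_2$ whose divisor is a single place. By Riemann-Roch, at least $q^{(d+h-h')/2-g}$ maps $\beta':\La_1'\to\La_1$ do not vanish at that place. The pairs $(\beta',\beta)$ embed $\La_1'$ as distinct subbundles of $I$, with quotient $\La_2'(P)$. The inverse image of $\La_2'$ is a $P$-neighbor of $I$, and it is isomorphic to $I'$ since $h'>2g$. It determines the subbundle, which is its unique line subbundle of maximal degree. As $|\Aut(I)/\FF^*|\leq q^{h+2-g}$, these neighbors meet at least $q^{d/4-2}$ orbits. Hence each table has $\gg d^2$ entries with $\gg d$ digits each.
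\qed

\section{Examples}\label{exa}

\begin{ex}
Let $X=\mathbb{P}^1$ and $\alge=\mathbb{M}_2(K)$. There are no unramified cusp forms, so $k=0$ and $N_P=E_{dA}$ for every $P$. Since $E_0=2I$, the recurrence in (\ref{main}) says that $N_d=\xi^d+\eta^d$, where $\xi$ and $\eta$ are formal roots of $Z^2-N_1Z+q$. Expanding $N_1^d=(\xi+\eta)^d$ gives Theorem \textbf{A}.
\end{ex}

\begin{ex}
Let $K=\FF(t)$ with $q\equiv1\pmod3$, and let $\alge$ ramify at $\infty$ and at the three roots of $t^3=1$. The elliptic curve $\mathcal{C}:x^3+y^3+z^3=3txyz$ has multiplicative reduction at these four places, and good reduction elsewhere. By \cite{JL}, its automorphic representation is one of the $\pi_i$. Hence a fixed vector is an eigenvector of every $T_P$, with eigenvalue $q^d+1-\#\mathcal{C}(\FF(P))$. So computing $T_P$ for this one algebra counts the points of the Hesse cubics. An exponent below $2$ for that task would improve on the best bounds known to us for counting points on elliptic curves in fixed characteristic \cite{Har,Hub}.
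\end{ex}

\end{document}
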